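\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Pol}{\mathcal{P}ol}
\newcommand{\fct}{\mathbf{Fct}}
\newcommand{\st}{\mathbf{St}}
\newcommand{\Add}{\mathbf{Add}}
\newcommand{\SAdd}{\Sigma\mathbf{Add}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\lf}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thi}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
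\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Cross effects of weakly polynomial functors\\ on hermitian objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Djament and Vespa proved that an additive category with duality and its category of hermitian objects have the same polynomial functors of degree $n$, modulo those of lower degree. We give a short, self-contained proof. The top cross effect reduces the theorem to a statement about additive functors. That statement follows from a cancellation in $x\oplus\bar x\oplus x$, where $\bar x$ is $x$ with the opposite form.
\end{abstract}

\begin{small}
\begin{center}\textbf{Résumé détaillé}\end{center}
On redémontre, dans toute sa généralité, le théorème de Djament et Vespa sur les foncteurs polynomiaux définis sur des objets hermitiens. Un décalage infini rend constantes les différences d'ordre $n$ d'un foncteur faiblement polynomial de degré $n$ (section~1). Leurs valeurs forment un foncteur symétrique, additif en chaque variable (section~2). Deux isométries diagonales montrent que celui-ci détermine le foncteur de départ modulo le degré inférieur, et qu'il se prolonge aux morphismes qui ne respectent pas les formes (section~3).
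\end{small}

\medskip
\noindent{\em Keywords}: polynomial functors; cross effects; hermitian forms; Serre quotients.

\smallskip
\noindent{\em MSC 2010}: 18A25, 18E15, 18E35.

\section*{Introduction}

Eilenberg and Mac Lane \cite{EML} measured the failure of a functor to be additive by its {\em cross effects}, and called it polynomial when these eventually vanish. On an additive category, the $n$-th cross effect of a functor of degree $n$ is symmetric and additive in each variable, and it determines the functor up to terms of lower degree. This goes back to Pirashvili \cite{Pir}; see also \cite[\S2]{DTV}.

Hermitian spaces and isometric embeddings form a category with neither projections nor codiagonals, so the classical argument does not apply to it. Djament and Vespa \cite{DV} defined categories $\Pol_n(\M,\A)$ of polynomial objects for any symmetric monoidal source $\M$ with initial unit, by first discarding the stably null functors. Their main result is the following \cite[théorèmes 1, 6.1 and 6.19]{DV}.

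\begin{thi}[Djament--Vespa]\label{main}
Let $\C$ be a small additive category with duality, $\HH(\C)$ its category of hermitian objects, and $\A$ a Grothendieck category. For every $n\geq 0$, precomposition with the forgetful functor $U:\HH(\C)\to\C$ induces an equivalence
$$\Pol_n(\C,\A)/\Pol_{n-1}(\C,\A)\xrightarrow{\ \simeq\ }\Pol_n(\HH(\C),\A)/\Pol_{n-1}(\HH(\C),\A).$$
\end{thi}

The proof in \cite{DV} passes through an auxiliary category $\widetilde{\HH(\C)}$ with a zero object. It compares this category with $\HH(\C)$ by a Kan extension and its higher homology, which requires vanishing results for Ext and Tor on stably null functors. It then compares it with $\C$ by studying ideals in its linearization, using a Witt-type extension lemma. This second part generalizes work of Vespa \cite{Ves} on quadratic spaces over $\mathbb F_2$. For later developments see \cite{Dj1}, and \cite{Dj2}, where derived categories are compared in the hermitian setting by variants of Scorichenko's vanishing criterion.

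The proof given here uses no auxiliary pointed category, no derived functors and no extension theorem for isometries. It has two steps.
\begin{itemize}
\item \textbf{Reduction to additive functors.} After an infinite shift, a functor of degree $n$ has constant $n$-th differences, whose values form a symmetric multi-additive functor $M$. The diagonal isometry $x\to x^{\oplus n}\oplus\bar x^{\oplus n}\oplus x$ maps the shifted functor to $x\mapsto M(x,\dots,x)^{\Sigma_n}$. This map is invertible modulo lower degree.
\item \textbf{Additive functors ignore the forms.} Every linear map $u:x\to y$ is the first component of an isometry, namely $(u,u,1):x\to y\oplus\bar y\oplus x$. A three-term identity shows that, for an additive functor $A$, the resulting map $A(x)\to A(y)$ is the same for all isometries with first component $u$. Hence $A$ extends to $\C$.
\end{itemize}

Several ingredients are borrowed. The infinite shift was introduced for $\mathrm{FI}_G$-modules by Ramos \cite[\S4.1]{Ram}, following Nagpal's use of large shifts \cite{Nag}, and a similar colimit detects stably null functors in \cite[proposition~1.13]{DV}. The first step adapts the classical argument for additive sources. Representing linear maps by isometries into a larger space, and reducing to direct summands of hyperbolic objects, both come from \cite[\S6]{DV}. The isotropy of the diagonal of $x\oplus\bar x$ is a basic fact of the theory of Witt groups. What is new, to our knowledge, is the cancellation in Proposition~\ref{key} and the direct route from it to the theorem.

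Section~\ref{s1} recalls the definitions and studies the infinite shift. Section~\ref{s2} constructs the top cross effect and a right inverse to it. Section~\ref{s3} gives a criterion for the cross effect to be an equivalence and applies it to hermitian objects. No result of \cite{DV} is used. We rely only on the elementary properties of Serre quotients \cite[chap.~III]{Gab} and of idempotent completion \cite[\S6.5]{Bor}.

\paragraph*{Notation}
Throughout, $\A$ is a Grothendieck category and $(\M,\oplus,0)$ is a small symmetric monoidal category in which $0$ is initial. Sums in $\M$ are regrouped and reordered by the structural isomorphisms without comment. We write $\fct(\M,\A)$ for the functor category and $\Sigma_n$ for the symmetric group. A bold letter $\ba=(a_1,\dots,a_n)$ denotes a tuple of objects. A functor $K$ on $\M$ is called {\em constant} if every map $K(0)\to K(x)$ is invertible.

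\section{Polynomial functors and the infinite shift}\label{s1}

\subsection{Weakly polynomial functors}

For $F:\M\to\A$ and an object $x$, put $\tau_xF=F(x\oplus-)$. The morphism $0\to x$ induces $i_x:F\to\tau_xF$, with kernel $\kappa_xF$ and cokernel $\delta_xF$. Thus $F$ is constant if and only if all $\kappa_xF$ and $\delta_xF$ vanish. For a tuple $\ba$, the functor $\delta_\ba=\delta_{a_1}\cdots\delta_{a_n}$ is given by
\begin{equation}\label{delta}
\delta_\ba F(z)=\Coker\Big(\bigoplus_{i=1}^nF\big(\bigoplus_{j\neq i}a_j\oplus z\big)\to F(a_1\oplus\dots\oplus a_n\oplus z)\Big).
\end{equation}
This formula is functorial and symmetric in the $a_i$, and it shows that $\delta_\ba$ commutes with colimits and with every $\tau_x$.

\begin{defi}
Put $\kappa F=\sum_x\kappa_xF\subset F$. The functor $F$ is {\em stably null} if $\kappa F=F$. For $n\geq-1$, let $\W_n=\W_n(\M)$ be the full subcategory of $\fct(\M,\A)$ formed by the $F$ such that $\delta_\ba F$ is stably null for all $\ba$ of length $n+1$. Its objects are the {\em weakly polynomial} functors of degree at most $n$.
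\end{defi}

Corollary~\ref{thick} will show that the $\W_n$ form an increasing sequence of thick subcategories. One sets $\st(\M,\A)=\fct(\M,\A)/\W_{-1}$, and $\Pol_n(\M,\A)$ is its full subcategory $\W_n/\W_{-1}$. This is the definition of \cite[\S1.3]{DV}, which is phrased there in terms of the functors induced by the $\delta_x$ on $\st(\M,\A)$. By transitivity of Serre quotients,
$$\Pol_n(\M,\A)/\Pol_{n-1}(\M,\A)\simeq\W_n/\W_{n-1},$$
and we work with the right-hand side.

\subsection{The infinite shift}

For a finite subset $S$ of $\mathrm{Ob}\,\M\times\mathbb N$, put $x_S=\bigoplus_{(x,k)\in S}x$. Since $0$ is initial, these objects form a directed system under inclusion of subsets.

\begin{defi}
The {\em infinite shift} of $F$ is the functor $F^+=\colim_S F(-\oplus x_S)$. The term $S=\emptyset$ gives a natural map $F\to F^+$.
\end{defi}

Directed colimits are exact in $\A$. Hence $F\mapsto F^+$ is exact and commutes with colimits. It commutes with $\tau_x$ and $i_x$, and therefore with $\kappa_x$ and $\delta_x$, so the notation $\delta_\ba F^+$ is unambiguous. If $F$ is constant, $F\to F^+$ is invertible.

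\begin{pr}\label{shift}
\begin{enumerate}
\item The kernel of $F\to F^+$ is $\kappa F$, and $F^+=0$ if and only if $F$ is stably null.
\item The functor $\kappa F$ is stably null, and $\kappa_x(F^+)=0$ for all $x$.
\item For every tuple $\ba$, the functor $F\mapsto\delta_\ba F^+$ is exact.
\end{enumerate}
\end{pr}

\begin{proof}
1. The kernel of $F(-\oplus x_S)\to F^+$ is the sum of the kernels of the transition maps $F(-\oplus x_S)\to F(-\oplus x_S\oplus x_{S'})$, with $S'$ disjoint from $S$. Every object of $\M$ is such an $x_{S'}$, so this kernel is $(\kappa F)(-\oplus x_S)$. Both claims follow.

2. The map $i_x$ of the functor $\kappa_xF$ is zero, so $\kappa_xF$ is stably null. Hence $\kappa_x(F^+)=(\kappa_xF)^+=0$. As $\kappa F$ is a quotient of $\bigoplus_x\kappa_xF$, we also get $(\kappa F)^+=0$.

3. We use induction on the length of $\ba$. Assertion 2, applied to $\delta_\ba F$, gives an exact sequence
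$$0\to\delta_\ba F^+\to\tau_x\delta_\ba F^+\to\delta_x\delta_\ba F^+\to0.$$
If the first term is exact in $F$, so is the second, and then so is the third by the nine lemma.
\end{proof}

\begin{cor}\label{thick}
The $\W_n$ form an increasing sequence of thick subcategories, closed under colimits. If $n\geq0$ and $F\in\W_n$, then:
\begin{enumerate}
\item $F^+\in\W_n$, and $\delta_\ba F^+$ is constant for every $\ba$ of length $n$;
\item the kernel and cokernel of $F\to F^+$ lie in $\W_{n-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition~\ref{shift}, $\W_n$ is the common kernel of the exact, colimit-preserving functors $F\mapsto\delta_\bb F^+$, for $\bb$ of length $n+1$. This gives the first sentence and shows that $F^+\in\W_n$. For $\ba$ of length $n$, the functor $(\delta_\ba F)^+$ is killed by every $\delta_x$ and every $\kappa_x$, so it is constant. Finally, the kernel $\kappa F$ of $F\to F^+$ is stably null, and the cokernel is a colimit of the functors $\delta_{x_S}F$, which lie in $\W_{n-1}$.
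\end{proof}

\section{Cross effects}\label{s2}

\subsection{The top cross effect}

\begin{defi}
Let $\B$ be an abelian category. A functor $A:\M\to\B$ is {\em additive} if the canonical map $A(x)\oplus A(y)\to A(x\oplus y)$ is always invertible. We write $\Add_n(\M,\B)$ for the category of functors $\M^n\to\B$ that are additive in each variable. A {\em symmetric structure} on such a functor $M$ is a family of natural isomorphisms
$$M(a_1,\dots,a_n)\to M(a_{\sigma^{-1}(1)},\dots,a_{\sigma^{-1}(n)})\qquad(\sigma\in\Sigma_n)$$
compatible with composition in $\Sigma_n$. We write $\SAdd_n(\M,\B)$ for the category of multi-additive functors with a symmetric structure.
\end{defi}

Both categories are abelian, with kernels and cokernels computed objectwise; for $n=0$ they are $\B$. An additive functor satisfies $A(0)=0$, and $A(f\oplus g)=A(f)\oplus A(g)$ under the canonical identifications. When $\M$ is an additive category, this is the usual notion of additivity.

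\begin{defi}
For $F\in\W_n$ and $\ba$ of length $n$, put $\Cr F(\ba)=\delta_\ba F^+(0)$.
\end{defi}

Since $\delta_\ba F^+$ is constant, formula \eqref{delta} provides for every $z$ an epimorphism
$$\pi_\ba:F^+(a_1\oplus\dots\oplus a_n\oplus z)\to\Cr F(\ba).$$
It is natural in $\ba$, $z$ and $F$, and compatible with permutations of the $a_i$.

\begin{pr}\label{cr}
The construction $\Cr$ is an exact functor $\W_n\to\SAdd_n(\M,\A)$ with kernel $\W_{n-1}$. For $F\in\W_n$ and tuples $\ba$, $\bb$ of length $n$, one has
\begin{equation}\label{proj}
\pi_\ba=p\circ\pi_{\ba\oplus\bb}\qquad\text{on }F^+\Big(\bigoplus_i(a_i\oplus b_i)\oplus z\Big),
\end{equation}
where $\ba\oplus\bb=(a_i\oplus b_i)_i$, and $p$ is the projection of $\Cr F(\ba\oplus\bb)$ onto its summand $\Cr F(\ba)$.
\end{pr}

\begin{proof}
It suffices to prove additivity and \eqref{proj} one variable at a time. Let $\bc$ be the tuple of the other $n-1$ variables. Put $K=\delta_\bc F^+$ and $A(a)=\Cr F(a,\bc)=\delta_aK(0)$. The quotients of $K(a\oplus b\oplus z)$ by the images of $K(z)$ and of $K(b\oplus z)$ are related by an epimorphism
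$$\delta_{a\oplus b}K(z)\to\delta_aK(b\oplus z).$$
Both sides are constant in $z$. So this is a map $p:A(a\oplus b)\to A(a)$, independent of $z$, with $\pi_{a,\bc}=p\circ\pi_{a\oplus b,\bc}$. Taking $z=0$, we see that $p$ is a retraction of $A(a)\to A(a\oplus b)$ and that its kernel is the image of $A(b)$. By symmetry, $A(b)\to A(a\oplus b)$ is also a monomorphism. Thus $A(a\oplus b)=A(a)\oplus A(b)$, and $p$ is the first projection.

The symmetric structure comes from \eqref{delta}, and exactness from Proposition~\ref{shift}. As the $\delta_\ba F^+$ are constant, $\Cr F=0$ means that they all vanish, that is, $F\in\W_{n-1}$.
\end{proof}

\begin{rem}\label{noshift}
If $\delta_\ba F$ is already constant for all $\ba$ of length $n$, then $F\in\W_n$ and $\Cr F(\ba)=\delta_\ba F(0)$, because the shift does not change constant functors.
\end{rem}

\subsection{A right inverse}

For $M\in\SAdd_n(\M,\A)$, put $\Gamma M(x)=M(x,\dots,x)^{\Sigma_n}$.

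\begin{lm}\label{gamma}
For $\ba$ of length $n$ and $x=a_1\oplus\dots\oplus a_n\oplus z$, the projection $p:M(x,\dots,x)\to M(\ba)$ induces an isomorphism $\delta_\ba\Gamma M(z)\simeq M(\ba)$. Hence $\Gamma M\in\W_n$, and $\Cr\Gamma M\simeq M$ naturally in $M$.
\end{lm}

\begin{proof}
Put $a_0=z$. Then $M(x,\dots,x)$ is the direct sum of the $M(a_{f(1)},\dots,a_{f(n)})$ over all maps $f:\{1,\dots,n\}\to\{0,\dots,n\}$. Let $M_I$ be the sum of the terms for which $f$ has image $I$. It is stable under $\Sigma_n$, so $\Gamma M(x)=\bigoplus_IM_I^{\Sigma_n}$. In \eqref{delta}, the image of the term omitting $a_i$ is the sum over those $I$ that do not contain $i$. The cokernel is therefore $M_I^{\Sigma_n}$ for $I=\{1,\dots,n\}$. The group $\Sigma_n$ permutes the summands of this $M_I$ simply transitively, so $p$ identifies its invariants with $M(\ba)$.

This isomorphism is natural in $\ba$, $z$ and $M$. It respects the symmetric structures because $p$ is applied to invariants. Remark~\ref{noshift} gives the last claim.
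\end{proof}

\section{The classification on hermitian objects}\label{s3}

We show that both sides of Theorem~\ref{main} are equivalent to $\SAdd_n(\C,\A)$. In \S\ref{ss-crit} we prove that $\Cr$ is an equivalence whenever the source has a suitable substitute for the diagonal. In \S\ref{ss-herm} we study additive functors on hermitian objects and conclude.

\subsection{A criterion in terms of diagonals}\label{ss-crit}

\begin{pr}\label{crit}
Let $Z:\M\to\M$ be a strong monoidal functor and $\Delta_x:x\to x^{\oplus n}\oplus Z(x)$ a natural transformation. Suppose that:
\begin{enumerate}
\item $\Delta_{x\oplus y}=\Delta_x\oplus\Delta_y$ after regrouping the summands;
\item $\Delta_x$ is invariant under permutations of the $n$ copies of $x$;
\item for every additive $A:\M\to\A$, the first $n$ components of $A(\Delta_x)$ are the identity of $A(x)$.
\end{enumerate}
Then $\Cr$ induces an equivalence $\W_n/\W_{n-1}\simeq\SAdd_n(\M,\A)$, with quasi-inverse induced by $\Gamma$.
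\end{pr}

\begin{proof}
Let $F\in\W_n$ and $M=\Cr F$. By hypothesis 2, the maps
$$\eta_x=\pi_{x,\dots,x}\circ F^+(\Delta_x):F^+(x)\to M(x,\dots,x)$$
define a morphism $\eta:F^+\to\Gamma M$, natural in $F$. We show that $\Cr\eta$ is invertible.

Take $x=a_1\oplus\dots\oplus a_n$, and let $p:M(x,\dots,x)\to M(\ba)$ be the projection. By \eqref{proj}, $p\circ\pi_{x,\dots,x}=\pi_\ba$, where $a_i$ is taken from the $i$-th copy of $x$. Write $\Delta_{a_i}$ as a map $a_i\to a_i\oplus b_i$ by singling out the $i$-th copy of $a_i$, and let $p':M(\ba\oplus\bb)\to M(\ba)$ be the projection. Hypothesis 1, formula \eqref{proj}, the naturality of $\pi$ and hypothesis 3 give
\begin{align*}
p\circ\eta_x&=\pi_\ba\circ F^+(\Delta_{a_1}\oplus\dots\oplus\Delta_{a_n})\\
&=p'\circ\pi_{\ba\oplus\bb}\circ F^+(\Delta_{a_1}\oplus\dots\oplus\Delta_{a_n})\\
&=p'\circ M(\Delta_{a_1},\dots,\Delta_{a_n})\circ\pi_\ba\;=\;\pi_\ba.
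\end{align*}
So the map $M(\ba)=\delta_\ba F^+(0)\to\delta_\ba\Gamma M(0)\simeq M(\ba)$ induced by $\eta$ is the identity. By Remark~\ref{noshift}, applied to $F^+$ and to $\Gamma M$, this map is $\Cr\eta$.

By Proposition~\ref{cr}, the kernel and cokernel of $\eta$ lie in $\W_{n-1}$. With Corollary~\ref{thick}, this shows that the natural map $F\to F^+\to\Gamma\Cr F$ is invertible in $\W_n/\W_{n-1}$. It is also natural for the morphisms of the quotient, since these are composites of morphisms of $\W_n$ and inverses of such. Lemma~\ref{gamma} gives the other isomorphism, $\Cr\Gamma\simeq\mathrm{Id}$.
\end{proof}

\subsection{Application to hermitian objects}\label{ss-herm}

We use the setting of \cite[\S6.2]{DV}. A {\em duality} on the small additive category $\C$ is a functor $D:\C^{op}\to\C$ with natural bijections $\C(V,DW)\to\C(W,DV)$, written $r\mapsto r^t$, such that $r^{tt}=r$ and $(1_{DV})^t:V\to D^2V$ is invertible. Then $D$ is an equivalence, so $D$ and $r\mapsto r^t$ are additive.

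Fix $\varepsilon=\pm1$. The group $T(V)$ of {\em forms} on $V$ is either the cokernel of the endomorphism $r\mapsto r-\varepsilon r^t$ of $\C(V,DV)$, or the image of $r\mapsto r+\varepsilon r^t$. These are the two choices $SD^2_\varepsilon$ and $\bar SD^2_\varepsilon$ of \cite{DV}, and we treat them together. In both cases a form is the class $q=[r]$ of some $r:V\to DV$, and $[r^t]=\varepsilon[r]$. The form $q$ has a polar form $b_q=r+\varepsilon r^t$ and pullbacks $f^*q=[Df\circ r\circ f]$. Since $(Dg\circ r\circ f)^t=Df\circ r^t\circ g$, we have
\begin{equation}\label{polar}
(f+g)^*q=f^*q+g^*q+[Df\circ b_q\circ g].
\end{equation}

\begin{defi}
The objects of $\HH=\HH(\C)$ are the pairs $x=(V,q_x)$ with $q_x\in T(V)$ and $b_{q_x}$ invertible. A {\em linear map} $x\to y$ is a morphism $f$ between the underlying objects of $\C$. The morphisms of $\HH$ are the {\em isometries}, that is, the linear maps with $f^*q_y=q_x$. The monoidal structure is the orthogonal sum: $(f,g):x\to y\oplus z$ is an isometry if and only if $f^*q_y+g^*q_z=q_x$.
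\end{defi}

Put $\bar x=(V,-q_x)$. An isometry $\varphi:x\to y$ is also an isometry $\bar\varphi:\bar x\to\bar y$. The diagonal
$$\nu_x=(1,1,1):x\to x\oplus\bar x\oplus x$$
is an isometry. As $\C$ need not be idempotent complete, we exhibit its orthogonal complement.

\begin{lm}\label{compl}
For every $y$ in $\HH$ there is an isomorphism $\theta:y\oplus\bar y\oplus y\to y\oplus k$ in $\HH$ whose first component is $(1,-1,1)$, and such that $\theta\circ\nu_y$ is the inclusion of $y$.
\end{lm}

\begin{proof}
Let $y=(V,q)$, let $Q$ be the form of $y\oplus\bar y\oplus y$, and define $j:V^2\to V^3$ by the matrix formula $j(s,t)=(s,s+t,t)$. The map $(\nu_y,j):V\oplus V^2\to V^3$ is invertible, with inverse
$$\theta(\alpha,\beta,\gamma)=(\alpha-\beta+\gamma,\ \beta-\gamma,\ \beta-\alpha).$$
We have $D\nu_y\circ b_Q\circ j=b_q\circ(1,-1,1)\circ j=0$. By \eqref{polar}, the pullback of $Q$ along $(\nu_y,j)$ is the orthogonal sum of $q$ and $j^*Q$. Its polar form is invertible and block diagonal, so $k=(V^2,j^*Q)$ is an object of $\HH$.
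\end{proof}

A {\em lift} of a linear map $u:x\to y$ is an isometry $\varphi:x\to y\oplus z$ with first component $u$. Every $u$ has a lift, for instance $(u,u,1):x\to y\oplus(\bar y\oplus x)$. Given an additive functor $A$ from $\HH$ to an abelian category, we write
$$\lf\varphi:A(x)\to A(y)$$
for the first component of $A(\varphi):A(x)\to A(y)\oplus A(z)$.

\begin{pr}\label{key}
The map $\lf\varphi$ depends only on the linear map that $\varphi$ lifts.
\end{pr}

\begin{proof}
A lift of $0$ factors in $\HH$ through the inclusion of $z$, so it has $\lf\varphi=0$.

Let $d_1,d_2,d_3$ be the components of $A(\nu_x)$. Let $e_1,e_2,e_3$ be those of $\lf\theta:A(y)\oplus A(\bar y)\oplus A(y)\to A(y)$, with $\theta$ as in Lemma~\ref{compl}. Take lifts $\varphi_i:x\to y\oplus z_i$ of three linear maps $u_i$, and put $z=z_1\oplus\bar z_2\oplus z_3$. The composite
$$x\xrightarrow{\nu_x}x\oplus\bar x\oplus x\xrightarrow{\varphi_1\oplus\bar\varphi_2\oplus\varphi_3}(y\oplus\bar y\oplus y)\oplus z\xrightarrow{\theta\oplus1}y\oplus(k\oplus z)$$
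lifts $u_1-u_2+u_3$. Applying $A$ and taking the first component, we obtain
\begin{equation}\label{three}
e_1\lf{\varphi_1}d_1+e_2\lf{\bar\varphi_2}d_2+e_3\lf{\varphi_3}d_3=0\qquad\text{whenever }u_1-u_2+u_3=0.
\end{equation}
Take $(u_1,u_2,u_3)=(u,u,0)$, and vary $\varphi_1$ while keeping $\varphi_2$ fixed. This shows that
\begin{equation}\label{indep}
e_1\lf\varphi d_1\ \text{ is the same for all lifts $\varphi$ of $u$.}
\end{equation}
It remains to see that $d_1$ and $e_1$ are identities for every object, and for this we may take $x=y$. Since $\theta\circ\nu_x$ is the inclusion, $e_1d_1+e_2d_2+e_3d_3=1$. Formula \eqref{three} with $u_1=0$ and $\varphi_2=\varphi_3=1_x$ gives $e_2d_2+e_3d_3=0$. Hence $e_1d_1=1$. Now $\nu_x$ and $1_x$ both lift the identity, and $\lf{\nu_x}=d_1$. So \eqref{indep} gives $e_1d_1d_1=e_1d_1$. Thus $d_1=1$, and then $e_1=1$.
\end{proof}

\begin{cor}\label{add}
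For every abelian category $\B$ and every $n\geq0$, precomposition with $U$ gives equivalences $\Add_n(\C,\B)\simeq\Add_n(\HH,\B)$ and $\SAdd_n(\C,\B)\simeq\SAdd_n(\HH,\B)$.
\end{cor}

\begin{proof}
Suppose first that $n=1$. Let $\C'$ be the additive category with the objects of $\HH$ and all linear maps. For an additive $A:\HH\to\B$, put $A'(u)=\lf\varphi$, where $\varphi$ is any lift of $u$. An isometry lifts itself, so $A'$ extends $A$. If $\varphi:x\to y\oplus z$ lifts $u$ and $\psi$ lifts a linear map $v$ with source $y$, then $(\psi\oplus1_z)\circ\varphi$ lifts $vu$, and $\lf{(\psi\oplus1_z)\circ\varphi}=\lf\psi\lf\varphi$. Hence $A'$ is an additive functor on $\C'$. It is the only additive extension of $A$, because $u$ is the composite of $\varphi$ with the projection $y\oplus z\to y$. A natural transformation of additive functors on $\HH$ commutes with all the $\lf\varphi$, so it is natural on $\C'$. Restriction $\Add_1(\C',\B)\to\Add_1(\HH,\B)$ is therefore an isomorphism of categories.

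The functor $\C'\to\C$ is fully faithful, and every object $V$ of $\C$ is a direct summand of an object in its image. Indeed $V\oplus DV$ carries the hyperbolic form $[r]$, where the only nonzero component of $r$ is $1_{DV}$; its polar form is antidiagonal with invertible entries. So $\C'$ and $\C$ have the same idempotent completion. Since idempotents split in $\B$, additive functors to $\B$ and their natural transformations extend to this completion, uniquely up to isomorphism. Hence $\Add_1(\C,\B)\simeq\Add_1(\C',\B)$.

The case $n=0$ is trivial. For $n>1$, use induction and the identity $\Add_n(\M,\B)=\Add_1(\M,\Add_{n-1}(\M,\B))$. The resulting equivalence commutes with permutation of the variables, so it matches symmetric structures and the morphisms that respect them.
\end{proof}

We can now prove Theorem~\ref{main}, in the following form.

\begin{thm}
For every $n\geq0$, the square
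$$\xymatrix{\W_n(\C)/\W_{n-1}(\C)\ar[r]^-{U^*}\ar[d]_{\Cr}&\W_n(\HH)/\W_{n-1}(\HH)\ar[d]^{\Cr}\\
\SAdd_n(\C,\A)\ar[r]^-{U^*}&\SAdd_n(\HH,\A)}$$
is well defined and commutes up to isomorphism, and its four arrows are equivalences.
\end{thm}

\begin{proof}
On $\C$ every $i_x$ is a split monomorphism. So the only stably null functor is $0$, and $\delta_\ba F$ is constant for $F\in\W_n(\C)$ and $\ba$ of length $n$. Since $U$ is monoidal, $\delta_\ba U^*F=U^*\delta_{U\ba}F$. By Remark~\ref{noshift}, $U^*F\in\W_n(\HH)$ and $\Cr U^*F\simeq U^*\Cr F$. The exact functor $U^*$ likewise sends $\W_{n-1}(\C)$ into $\W_{n-1}(\HH)$. This gives the commutative square.

The bottom arrow is an equivalence by Corollary~\ref{add}. Proposition~\ref{crit} applies to $\C$, with $Z=0$ and the usual diagonal. It applies to $\HH$ with $Z(x)=\bar x^{\oplus n}\oplus x$ and
$$\Delta_x=(1,\dots,1):x\to x^{\oplus n}\oplus\bar x^{\oplus n}\oplus x,$$
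which is an isometry because $nq_x-nq_x+q_x=q_x$. Naturality and hypotheses 1 and 2 can be read off the underlying linear maps. For hypothesis 3, single out any one of the first $n$ copies of $x$. Then $\Delta_x$ is a lift of the identity, so $\lf{\Delta_x}=\lf{1_x}=1$ by Proposition~\ref{key}. Both vertical arrows are thus equivalences, and so is the top one.
\end{proof}

\begin{rem}
The intermediate results of \cite{DV} on the categories $\widetilde\M$ (théorème~3.8 and proposition~6.17) contain information beyond Theorem~\ref{main}. The argument above bypasses them and does not reprove them.
\end{rem}

\end{document}
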